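\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hex}{\varphi_{\rm hex}}
\begin{document}

\begin{center}
{\LARGE\bf Prescribing stable Turing patterns by arbitrarily small changes of the functional response}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Simulations by Gaine and Banerjee indicate that the patterns of the diffusive Bazykin model depend on the formula chosen for the functional response. We prove that near onset this dependence is essentially unrestricted. Take any increasing, concave, saturating response at a Turing threshold on a square habitat whose critical eigenspace has sufficiently large dimension. Then almost every critical eigenfunction is, to any accuracy, the profile of a stable steady state for another response of the same class. At distance $\delta$ from the threshold the new response differs from the old one by $O(\delta^2)$, and it has the same equilibria and dispersion relations. Any finite list of such patterns can be made stable simultaneously, while another equally close response has no pattern in the same amplitude range. On every rectangle the same holds for critical stripes, chessboards, and hot-spot and cold-spot hexagons. Consequently, every solution of the Helmholtz equation on a disc is approximated by a stable pattern. For the Holling type II and Ivlev responses used in those simulations, we prove that only the Ivlev model has stable hot-spot hexagons of arbitrarily small amplitude at onset.

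\medskip
\noindent{\bf Keywords:} Turing instability; pattern selection; functional response; structural sensitivity; stability.

\section{Introduction}

Feeding data rarely determine the formula of a functional response. They usually show only that it vanishes at zero, increases, is concave and saturates. Curves that share these features and fit the same data can nevertheless give different dynamics \cite{WT,FB}, which is called structural sensitivity. For ordinary differential equations, the effect has been explained by bifurcation analysis of particular responses \cite{SW}. Adamson and Morozov \cite{AM} proposed to examine a whole neighbourhood of a response, through the values that its derivatives can take at an equilibrium. We adopt their point of view.

Gaine and Banerjee \cite{GB} raised the question for diffusion-driven patterns in the Bazykin model, whose local bifurcations for the Holling type II response are analysed in \cite{LXHW}. Their degree argument for heterogeneous steady states gives neither the shape nor the stability of these states. Their main conclusion, that a pattern can be present for one response and absent for a similar one, rests on simulations of two responses. In particular, they found hot spots with the Ivlev response and not with the Holling response.

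For fixed smooth kinetics, selection at onset is quite rigid. Ermentrout \cite{Erm} analysed the choice between stripes and spots on a square. Judd and Silber \cite{JS} showed that, through cubic order, two-component kinetics enter the lattice amplitude equations through only four parameters. Kinetics have been designed to give spots or stripes \cite{WKG}, and Wen and Lu \cite{WL} simulate stripes and hexagons in a family with a common dispersion relation. In another direction, the method of realization of vector fields \cite{DP,Vak} produces very complicated dynamics, using freedom in the nonlinearity and in the domain or in spatially varying coefficients.

Our goal is to find which stable patterns are compatible with a given response, known up to an arbitrarily small error. The habitat and the kinetic parameters are fixed, and there is no spatial heterogeneity. The only freedom is one concave function of one variable. We show that this suffices to stabilize almost every critical eigenfunction of a square of high multiplicity, with no symmetry assumed of the pattern. To our knowledge, no earlier result stabilizes a generic element of a multidimensional critical eigenspace in this way.

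The proof has three steps. First, concavity turns out to place no restriction on the shape of the nonlinearity felt by the critical modes. Second, by convex duality, a profile can be stabilized unless some nonzero eigenfunction vanishes at its critical points. Third, the uniform position theorem for algebraic curves excludes this for a generic profile.

Section \ref{model} sets up the model, and Section \ref{temporal} describes changes of the response that preserve the equilibria. Section \ref{spatial} contains the main results, Theorems \ref{exist}--\ref{helm}. Section \ref{compare} treats the two responses of \cite{GB}, and Section \ref{disc} discusses the scope of the results.

\section{Mathematical Models}\label{model}

In the dimensionless form of \cite{GB}, the prey and predator densities satisfy
\begin{equation}\label{pde}
\begin{aligned}
u_t&=\Delta u+ru(1-u/X_0)-f(u)v,\\
v_t&=d\Delta v+f(u)v-v-k_3v^2,
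\end{aligned}
\end{equation}
with positive parameters and no-flux boundary conditions. The habitat $\Omega\subset\R^2$ is a rectangle or a bounded connected domain with smooth boundary. A response $f\in C^\infty[0,\infty)$ is \emph{admissible} if it is bounded, $f(0)=0$, $f'>0$, and $f''<0$ on $(0,\infty)$.

We call a steady state \emph{stable} if all eigenvalues of its linearization have negative real part. It is then exponentially asymptotically stable \cite[Theorem 5.1.1]{Henry}. We write $H^2$ for the Sobolev space with the no-flux condition, and recall that $H^2\subset C(\bar\Omega)$. On a rectangle, functions are extended to a torus by even reflection.

\section{Dynamics of Temporal Model}\label{temporal}

Fix an admissible $f$ and a coexistence equilibrium $E_*=(u_*,v_*)$. Write $f_*,f_*',f_*''$ for the values at $u_*$. The Jacobian of the kinetics is
\[
J=\begin{pmatrix}a&-f_*\\ f_*'v_*&-s\end{pmatrix},\qquad
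a=r\Big(1-\frac{2u_*}{X_0}\Big)-f_*'v_*,\qquad s=k_3v_*=f_*-1>0 .
\]
We assume that $\operatorname{tr}J<0<\det J$. All our responses will have the form
\begin{equation}\label{fdelta}
f_\delta(u)=f(u)+\delta^2g\Big(\frac{u-u_*}{\delta}\Big),
\end{equation}
where
\begin{equation}\label{gcond}
g\in C_c^\infty(\R),\qquad g(0)=g'(0)=0,\qquad \max g''<|f_*''| .
\end{equation}
Thus $f_\delta=f$ outside an interval of length $O(\delta)$, and
\[
\|f_\delta-f\|_\infty=O(\delta^2),\qquad \|f_\delta'-f'\|_\infty=O(\delta).
\]

\begin{lem}\label{same}
For small $\delta>0$, the response $f_\delta$ is admissible. It gives the same nonnegative equilibria as $f$, with the same Jacobians.
\end{lem}

\begin{proof}
On the modified interval, $f_\delta'=f_*'+O(\delta)>0$ and $f_\delta''\le f_*''+\max g''+O(\delta)<0$. Coexistence equilibria correspond to the zeros of $ru(1-u/X_0)-f(u)(f(u)-1)/k_3$ with $f(u)>1$. The derivative of this function at $u_*$ is $-\det J/s\neq0$. After the $C^1$-small change \eqref{fdelta}, $u_*$ therefore remains its only zero in the modified interval. The value and slope of the response at $u_*$ are unchanged.
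\end{proof}

Hence no linear analysis of a homogeneous state can distinguish $f_\delta$ from $f$.

\section{Spatio-Temporal Model: Analytical results}\label{spatial}

\subsection{Turing bifurcation}

Let $0=\mu_0<\mu_1<\cdots$ be the distinct Neumann eigenvalues of $-\Delta$, and put $M(\mu,d)=J-\mu\operatorname{diag}(1,d)$. Then
\[
\det M(\mu,d)=\det J+s\mu-d\mu(a-\mu).
\]
Throughout this section, $d_*$ is the Turing threshold of the habitat:

\medskip
\noindent{\bf (T)} $\det M(\mu_j,d_*)\ge0$ for all $j$, with equality for exactly one eigenvalue $\mu_*$.

\medskip
\noindent If $a>0$, there is a unique pair $(d_c,\mu_c)$ for which $\det M(\cdot,d_c)$ has a double zero at $\mu_c\in(0,a)$. Whenever $\mu_c$ is a Neumann eigenvalue, (T) holds with $(d_*,\mu_*)=(d_c,\mu_c)$.

Let $\E$ be the real eigenspace of $\mu_*$, and let $\Pi$ be the $L^2$-orthogonal projection onto it. Put
\[
\alpha=a-\mu_*,\quad \beta=s+d_*\mu_*,\quad p=\frac{\alpha}{f_*},\quad t=\frac{f_*}{\beta},\quad \gamma=\mu_*tp,\quad \Theta=v_*(1+t).
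\]
By (T), $\alpha\beta=f_*f_*'v_*$, so all these numbers are positive and $E_*$ is unstable for $d>d_*$. The right and left null vectors of $M(\mu_*,d_*)$ are $e=(1,p)$ and $\ell=(1,-t)$. Since the trace $\alpha-\beta$ is negative, $\ell\cdot e=1-\alpha/\beta>0$.

The quadratic part of the kinetics at $E_*$ is
\[
\mathbf n(U,V)=\Big(-\frac r{X_0}U^2-\Phi,\ \Phi-k_3V^2\Big),\qquad \Phi=\tfrac12f_*''v_*U^2+f_*'UV .
\]
Using $k_3p=f_*'s/\beta$, we obtain
\begin{equation}\label{Q}
Q:=\ell\cdot\mathbf n(e)=\frac{\Theta}{2}|f_*''|-\frac r{X_0}-f_*'p\Big[1+t\Big(1-\frac s\beta\Big)\Big].
\end{equation}
Since $s<\beta$, it follows that $2Q/\Theta<|f_*''|$. This inequality lets us cancel $Q$ without losing concavity, and then insert any nonlinearity we wish.

\begin{lem}\label{free}
Let $h\in C_c^\infty(\R)$ satisfy $h(0)=h'(0)=0$, and let $R>0$. There are $\tau>0$ and $g$ satisfying \eqref{gcond} such that
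\[
Q\xi^2-\Theta g(\xi)=\tau h(\xi)\qquad\text{for }|\xi|\le R .
\]
\end{lem}

\begin{proof}
Take a smooth $\omega:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Set
\[
\Theta g(\xi)=Q\xi^2\,\omega\big(K^{-1}\log(|\xi|/R)\big)-\tau h(\xi).
\]
The second derivative of the first term is $Q(2\omega+3\omega'/K+\omega''/K^2)$. Hence $g''\le\max\{0,2Q/\Theta\}+O(K^{-1}+\tau)$. This is less than $|f_*''|$ for large $K$ and small $\tau$.
\end{proof}

Now use the response $f_\delta$ in \eqref{pde}, and set
\[
d=d_*+\sigma\delta,\qquad (u,v)=E_*+\delta W,\qquad W=(U,V).
\]
The system becomes
\begin{equation}\label{scaled}
W_t=LW+\delta G(W,\delta,\sigma),\qquad L=J+\operatorname{diag}(1,d_*)\Delta,
\end{equation}
where
\[
G=\sigma(0,\Delta V)+\mathbf n(W)+v_*g(U)(-1,1)+\delta\,\mathbf r(W,\delta).
\]
By Taylor's formula, $\mathbf r$ is smooth, including at $\delta=0$, and is $O(|W|^2)$. Thus $G$ is smooth as a map from $H^2$ to $L^2$, for bounded $W$ and small $|\delta|$.

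The kernel of $L$ is $\{\psi e:\psi\in\E\}$, and its spectral projection is $PW=\Pi(\ell\cdot W)\,e/(\ell\cdot e)$. If $g$ comes from Lemma \ref{free}, then for $\psi\in\E$ with $\|\psi\|_\infty\le R$,
\begin{equation}\label{reduced}
PG(\psi e,0,\sigma)=\big[\gamma\sigma\psi+\tau\Pi h(\psi)\big]\frac{e}{\ell\cdot e}.
\end{equation}

There are also $\nu,C>0$ such that
\begin{equation}\label{resolvent}
\|(\lambda-L)^{-1}(I-P)\|_{L^2\to H^2}\le C\qquad\text{for }\operatorname{Re}\lambda\ge-\nu .
\end{equation}
Indeed, for large $\mu_j$ a Neumann series gives $\|(\lambda-M(\mu_j,d_*))^{-1}\|\le C/\mu_j$. By (T), all eigenvalues of the finitely many remaining matrices have negative real part, except for the simple zero removed by $I-P$.

\subsection{Heterogeneous positive steady states}

Formula \eqref{reduced} suggests the following definition. A nonzero $\varphi\in\E$ is \emph{selectable} if some $h\in C^\infty(\R)$ satisfies
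\begin{equation}\label{select}
\Pi h(\varphi)=0,\qquad \int_\Omega h'(\varphi)\psi^2<0\quad\text{for all }\psi\in\E\setminus\{0\}.
\end{equation}
This property depends only on $\Omega$ and $\mu_*$, and it passes to nonzero multiples of $\varphi$. If $\dim\E=1$, every nonzero $\varphi$ is selectable: take $h(\xi)=c\xi-\xi^3$ with $c=\int\varphi^4/\int\varphi^2$. Multiple eigenvalues are treated in Section \ref{rect}.

We shall use the linear map
\[
\mathcal A_\varphi h=\big(\Pi h(\varphi),\ \psi\mapsto\Pi(h'(\varphi)\psi)\big)\in\E\times\operatorname{Sym}(\E),
\]
where $\operatorname{Sym}(\E)$ denotes the symmetric operators on $\E$. Eigenfunctions are analytic inside $\Omega$, so the level sets of $\varphi$ have measure zero.

\subsubsection{Existence of stable steady states}

\begin{thm}\label{exist}
Assume {\rm(T)}. Let $\varphi_1,\dots,\varphi_n$ be selectable, with repetitions allowed, and let $\eta>0$. There are $g$ satisfying \eqref{gcond} and positive constants $\delta_0,\sigma_0,\rho_1,\dots,\rho_n$ with the following property. For $0<\delta<\delta_0$ and $|d-d_*|\le\sigma_0\delta$, system \eqref{pde} with response $f_\delta$ has $n$ distinct, positive, non-constant, stable steady states $(u_j,v_j)$, and
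\[
\Big\|\frac{(u_j,v_j)-E_*}{\rho_j\delta}-\varphi_je\Big\|_{C^1(\bar\Omega)}<\eta .
\]
\end{thm}

\begin{proof}
\emph{Step 1: the function $h$ in \eqref{select} can be taken in $C_c^\infty(\R\setminus\{0\})$.}
Since $\Pi1=0$, we may assume $h(0)=0$. We may also cut $h$ off outside the range of $\varphi$. Let $h_i(\xi)=h(\xi)(1-\chi(i\xi))$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The $h_i'$ are uniformly bounded and converge to $h'$ away from $0$. Hence $\mathcal A_\varphi h_i\to\mathcal A_\varphi h$. The image of $C_c^\infty(\R\setminus\{0\})$ under $\mathcal A_\varphi$ is a finite-dimensional subspace, so it is closed and contains $\mathcal A_\varphi h$.

\emph{Step 2: one $h$ for all profiles.}
Call $\psi\in\E$ a \emph{sink} of $h$ if \eqref{select} holds with $\psi$ in place of $\varphi$. A sink is a nondegenerate zero of $\psi\mapsto\Pi h(\psi)$, so it persists under $C^1$-small changes of $h$.

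Suppose that $h\in C_c^\infty(\R\setminus\{0\})$ has distinct nonzero sinks $\psi_i$ for $i<j$, with $\|(\psi_i/\rho_i-\varphi_i)e\|_{C^1}<\eta/2$. Let $h_j$ select $\varphi_j$ as in Step 1. Choose $\rho_j$ so small that $h$ vanishes near the range of $\rho_j\varphi_j$, and that $\rho_j\varphi_j$ is smaller in norm than the earlier sinks. For every $\vartheta>0$, the function $h+\vartheta h_j(\cdot/\rho_j)$ has the sink $\rho_j\varphi_j$. For small $\vartheta$ the earlier sinks persist and obey the same bounds.

By induction we obtain one $h$ with sinks $\psi_1,\dots,\psi_n$. Apply Lemma \ref{free} to it, with $R>\max_j\|\psi_j\|_\infty$.

\emph{Step 3: existence.}
Write $W=\psi e+\delta Z$ with $\psi\in\E$ and $PZ=0$. The stationary form of \eqref{scaled} is
\[
LZ+G(\psi e+\delta Z,\delta,\sigma)=0 .
\]
At $\delta=\sigma=0$, by \eqref{reduced}, this is solved by $\psi=\psi_j$ and $Z=-L^{-1}G(\psi_je,0,0)$. The derivative with respect to $(\psi,Z)$ is block triangular. Its diagonal blocks are $L$ on $\ker P$ and a positive multiple of $\psi\mapsto\Pi(h'(\psi_j)\psi)$, and both are invertible. The implicit function theorem gives a solution
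\[
W_j=\psi_je+O(\delta+|\sigma|)\quad\text{in }H^2 .
\]
The stationary equation then gives $\|\Delta(W_j-\psi_je)\|_\infty=O(\delta+|\sigma|)$. Elliptic regularity yields the same bound in $C^1(\bar\Omega)$. For small $\delta_0$ and $\sigma_0$, the states are therefore positive, distinct, non-constant and as accurate as claimed.

\emph{Step 4: stability.}
The linearization is $L+\delta\mathcal K$, where
\[
\mathcal K=D_WG(W_j,\delta,\sigma)=D_WG(\psi_je,0,0)+O(\delta+|\sigma|)
\]
as an operator from $H^2$ to $L^2$. Let $\psi e+Y$, with $PY=0$, be a complex eigenfunction whose eigenvalue satisfies $\operatorname{Re}\lambda\ge-\nu$. Then
\[
Y=\delta(\lambda-L)^{-1}(I-P)\mathcal K(\psi e+Y).
\]
By \eqref{resolvent}, $\|Y\|_{H^2}\le C\delta\|\psi\|_2$, and in particular $\psi\ne0$. Apply $P$ to the eigenvalue equation and pair the result with $\psi$. This gives
\[
(\ell\cdot e)\lambda\|\psi\|_2^2=\delta\Big[\tau\int_\Omega h'(\psi_j)|\psi|^2+O(\delta+|\sigma|)\|\psi\|_2^2\Big].
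\]
The integral is negative definite in $\psi$. Hence $\operatorname{Re}\lambda<0$ when $\delta_0$ and $\sigma_0$ are small.
\end{proof}

\subsubsection{Non-existence of steady states}

An equally small change removes all patterns of the same size. A change of smaller order cannot prescribe them.

\begin{thm}\label{nonexist}
Assume {\rm(T)}, and let $d=d_*+\sigma\delta$ with $\sigma>0$ fixed.

\noindent(a) For every $R>0$ there is $g$ satisfying \eqref{gcond} such that, for small $\delta$, the only steady state of \eqref{pde} with response $f_\delta$ and $\|(u,v)-E_*\|_\infty\le R\delta$ is the unstable state $E_*$.

\noindent(b) Suppose that, along a sequence $\delta\to0$, responses $\tilde f_\delta$ with $\|\tilde f_\delta-f\|_\infty=o(\delta^2)$ have steady states for which $((u,v)-E_*)/\delta\to\varphi e$ uniformly, with $\varphi\in\E$. Then
\[
\gamma\sigma\varphi+Q\,\Pi\varphi^2=0 .
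\]
Thus $\varphi$ lies in a proper algebraic subset of $\E$ that does not depend on the responses $\tilde f_\delta$.
\end{thm}

\begin{proof}
(a) Apply Lemma \ref{free} with $h(\xi)=\xi^3$ on $[-R,R]$. Suppose that there are steady states $W$ with $0<\rho:=\|W\|_\infty\le R$ along a sequence $\delta\to0$. Elliptic estimates give $\|W\|_{H^2}\le C\rho$, and hence $\|G\|_2\le C\rho$. By \eqref{resolvent}, $(I-P)W=O(\delta\rho)$ in $H^2$.

Along a subsequence, $\rho\to\bar\rho\in[0,R]$ and $W/\rho\to\psi e$ with $\psi\ne0$. Dividing $PG=0$ by $\rho$ and passing to the limit gives
\[
\gamma\sigma\psi+\tau\bar\rho^{\,2}\,\Pi\psi^3=0 .
\]
Pairing with $\psi$ gives a contradiction.

(b) Equation \eqref{scaled} holds with $g=0$, up to a term in $G$ that tends to zero uniformly. Pass to the limit in $PG=0$, using $\Pi\Delta V=-\mu_*\Pi V$.
\end{proof}

\subsection{Selectable profiles on rectangles and squares}\label{rect}

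Let $\Omega$ be a rectangle, and regard the elements of $\E$ as functions on the torus. An obstruction to selectability leaves a trace at the critical points of the profile.

\begin{lem}\label{dual}
If $\varphi\in\E\setminus\{0\}$ is not selectable, there are $\psi_i\in\E$, not all zero, such that $S=\sum_i\psi_i^2$ has the following properties.

\noindent(i) $S$ vanishes at every critical point of $\varphi$ where $\det D^2\varphi\le0$.

\noindent(ii) If all critical points on a level $\{\varphi=c\}$ are nondegenerate extrema, then $S$ vanishes at each of them.
\end{lem}

\begin{proof}
The subspace $\{B:(0,B)\in\operatorname{range}\mathcal A_\varphi\}$ misses the open convex cone of negative definite operators. By separation, it is orthogonal to a nonzero positive semidefinite operator $\mathcal C=\sum_i\psi_i\otimes\psi_i$. On the range of $\mathcal A_\varphi$, the functional $(\psi,B)\mapsto\operatorname{tr}(\mathcal CB)$ therefore depends only on $\psi$. So there is $\chi\in\E$ such that, for all smooth $h$,
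\[
\int h'(\varphi)S=\int h(\varphi)\chi=\int_\R h'(\xi)\varpi(\xi)\,d\xi,\qquad
\varpi(\xi)=\int_{\{\varphi>\xi\}}\chi .
\]
The second equality uses $\int\chi=0$. Thus the image of the measure $S\,dx\,dy$ under $\varphi$ has the density $\varpi$. This density is bounded, and it is continuous because level sets are null.

(i) Let $c$ be the critical value, and consider the area of $\{|\varphi-c|<\epsilon\}$ in a small disc around the point. At a nondegenerate saddle, the Morse lemma shows that this area is at least a constant times $\epsilon\log(1/\epsilon)$. At a degenerate point, $|\varphi-c|\le C(X^2+|Y|^3)$ in suitable linear coordinates, so the area is at least a constant times $\epsilon^{5/6}$. If $S$ were positive at the point, $\varpi$ would be unbounded.

(ii) There are finitely many such points $\mathbf x_i$. Since $\Delta\varphi=-\mu_*c$ at each, they are all maxima or all minima. Use a partition of unity. The regular part of the level contributes a density that is continuous at $c$. By the Morse lemma, each $\mathbf x_i$ contributes a jump of size $2\pi S(\mathbf x_i)/\sqrt{\det D^2\varphi(\mathbf x_i)}$, and all jumps have the same direction. Continuity of $\varpi$ forces $S(\mathbf x_i)=0$ for all $i$.
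\end{proof}

Put $k=\sqrt{\mu_*}$ and
\[
\hex=\cos kx+2\cos\frac{kx}{2}\cos\frac{\sqrt3\,ky}{2}.
\]
The profile $\hex$ is a hexagonal array of hot spots, and $-\hex$ is an array of cold spots.

\begin{thm}\label{classical}
On every rectangle, each of the following is selectable whenever it belongs to $\E$: (a) the stripes $\cos kx$ and $\cos ky$; (b) the chessboards $\cos q_1x\cos q_2y$ with $q_1,q_2>0$; (c) the hexagons $\pm\hex$.
\end{thm}

\begin{proof}
It suffices to show that any $\psi\in\E$ vanishing at the points given by Lemma \ref{dual} is zero. The wave vectors of $\psi$ lie on the circle of radius $k$. If $\psi$ vanishes on a lattice, its Fourier coefficients sum to zero over each coset of the dual lattice, since distinct characters are linearly independent.

(a) For $\cos kx$, the side $x=0$ consists of degenerate critical points. Distinct cosine modes in $\E$ have distinct frequencies in $y$, so $\psi(0,\cdot)=0$ implies $\psi=0$. The other case is symmetric.

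(b) The levels $\pm1$ consist of nondegenerate extrema. These form the lattice dual to $2q_1\Z\times2q_2\Z$. Suppose that two congruent wave vectors belong to different cosine modes. Their reflections into the first quadrant differ in both coordinates, so the midpoint of these reflections has coordinates at least $q_1$ and $q_2$. This is impossible, because the midpoint lies strictly inside the circle. Each coset therefore meets at most one cosine mode. The Fourier coefficients of one mode are equal, so they vanish.

(c) The level $\hex=3$ consists of nondegenerate maxima. These form the lattice dual to the one generated by $(k,0)$ and $(k/2,\sqrt3k/2)$. Two distinct congruent points of the circle are at distance $k$, $\sqrt3k$ or $2k$. In each case both are among the six wave vectors of $\hex$. Hence
\begin{equation}\label{AB}
\psi=A\cos kx+2B\cos\frac{kx}{2}\cos\frac{\sqrt3\,ky}{2}.
\end{equation}
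Vanishing at the origin and at the saddle $(2\pi/k,0)$ gives $A+2B=A-2B=0$.
\end{proof}

We turn to arbitrary profiles. Rescale a square habitat to $(0,\pi)^2$. Then $\E$ has the basis
\[
e_j=\cos m_jx\cos n_jy,\qquad m_j^2+n_j^2=\Lambda,\qquad 0\le m_1<\dots<m_N,
\]
where $\Lambda$ is a positive integer. The $n_j$ are the $m_j$ in reverse order. Define the \emph{reduced eigenvalue} $\Lambda_0=\Lambda/\gcd(m_1,\dots,m_N)^2$.

\begin{thm}\label{generic}
Suppose that $N\ge4$ and $\Lambda_0\ge17N^4$. Then every $\varphi\in\E$ outside a closed nowhere dense set of measure zero is selectable. There is an absolute constant $N_0$ such that the hypothesis holds whenever $N\ge N_0$.
\end{thm}

We use the \emph{uniform position theorem} of Harris \cite{Harris}, \cite[Chapter III, \S1]{ACGH}. For an irreducible, possibly singular, complex curve in projective space of dimension at least two that lies in no hyperplane, it states that monodromy acts on the points of a general hyperplane section as the full symmetric group.

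\begin{proof}
Dividing all frequencies by their greatest common divisor does not change the integrals in \eqref{select}. We may thus assume $\Lambda=\Lambda_0$. Write $\varphi_c=\sum_jc_je_j$. ``Generic'' will mean outside a closed nowhere dense null set of $c\in\R^N$. On the side $y=0$,
\[
\varphi_c(x,0)=P_c(\cos x),\qquad P_c=\sum_jc_jT_{m_j},
\]
where $T_m$ is the Chebyshev polynomial. Since $\partial_y\varphi_c(x,0)=0$, each root of $P_c'$ in $(-1,1)$ gives a critical point of $\varphi_c$. The corners are critical points as well.

\emph{Step 1: if a generic $\varphi_c$ is not selectable, some nonzero $\psi\in\E$ vanishes at all its critical points.}
Consider the set of $c$ for which $\varphi_c$ has two critical points $\mathbf x,\mathbf x'$ on the same level with $e_j(\mathbf x)\ne e_j(\mathbf x')$ for some $j$. Using sines and cosines as coordinates, we see that this set is semialgebraic. If it had interior, semialgebraic choice and cell decomposition \cite{vdD} would give $C^1$ selections $\mathbf x(c),\mathbf x'(c)$ on an open set. Differentiating $\varphi_c(\mathbf x(c))=\varphi_c(\mathbf x'(c))$ with respect to $c_j$ would give $e_j(\mathbf x)=e_j(\mathbf x')$ for every $j$, a contradiction. The set therefore has dimension less than $N$.

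For generic $c$, the function $S$ of Lemma \ref{dual} thus takes a single value on the critical points of each level. If this value were positive, part (i) would force all these points to be nondegenerate extrema, contradicting part (ii).

\emph{Step 2: one side carries at least $2N$ critical points.}
Choose $j$ with $|c_j|$ maximal. Exchanging $x$ and $y$ only permutes the coefficients, so we may assume $m_j\ge\sqrt{\Lambda/2}$. Let $F(x)=\varphi_c(x,0)$ have $\mathcal Z$ critical points in $(0,\pi)$. Then
\[
\frac\pi2m_j|c_j|=\Big|\int_0^\pi F'\sin m_jx\,dx\Big|\le\int_0^\pi|F'|\,dx\le2(\mathcal Z+1)N|c_j| .
\]
Hence $\mathcal Z+1\ge\frac\pi4\sqrt{17/2}\,N>\frac94N\ge2N+1$.

\emph{Step 3: an auxiliary curve.}
Let $\Gamma$ be the closure of the image of
\[
X\mapsto[T_{m_j}'(X)]_{m_j>0},\qquad X\in\mathbb C .
\]
There are at least three coordinates, and they have distinct degrees. So $\Gamma$ satisfies the hypotheses of the uniform position theorem. For $X=\cos x$, the image point is $[m_j\sin m_jx]$. The coordinates $T_{m_j}'$ have no common zero, because $T_m'(\pm1)\ne0$ and the $m_j$ have greatest common divisor $1$.

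We claim that the general fibre is a single point, unless all $m_j$ are odd, in which case it is $\{X,-X\}$. Two local branches of the fibre give holomorphic functions $\theta$ and $\varsigma$, with $\theta'\ne0$ and $\varsigma\ne0$, such that
\[
\sin m\theta(x)=\varsigma(x)\sin mx
\]
for every nonzero $m=m_j$. The left side $z$ solves $z''=(\theta''/\theta')z'-m^2\theta'^2z$. Substituting the right side gives
\[
\Big(\frac{\varsigma''}{\varsigma}-\frac{\theta''\varsigma'}{\theta'\varsigma}\Big)
+\Big(\frac{2\varsigma'}{\varsigma}-\frac{\theta''}{\theta'}\Big)m\cot mx+(\theta'^2-1)m^2=0 .
\]
For three distinct positive values of $m$, consider the determinant with rows $(1,m\cot mx,m^2)$. As $\operatorname{Im}x\to\infty$, it tends to a nonzero multiple of a Vandermonde determinant. It is therefore not identically zero, and all three coefficients above vanish.

Thus $\theta=\pm x+x_0$ and $\varsigma$ is constant. This forces $\sin mx_0=0$ for all $m$, so $x_0\in\pi\Z$. An odd multiple of $\pi$ is possible only if all nonzero $m_j$ are odd. In that case some pair $(m_j,n_j)$ has two odd entries, so $\Lambda\equiv2\pmod4$ and no $m_j$ is zero. Conversely, if all $m_j$ are odd, then $X$ and $-X$ have the same image. The claim follows.

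\emph{Step 4: $N$ critical points determine the rest.}
For $c$ outside a proper algebraic subset of $\mathbb C^N$, the polynomial $P_c'$ has $m_N-1$ simple roots, none equal to $\pm1$. They are the preimages of a general hyperplane section of $\Gamma$. Attach to a root $X$ the vector $(T_{m_j}(X))_{j=1}^N$. By Step 3, this vector is determined up to sign by the point of $\Gamma$.

By the uniform position theorem, the variety of transversal hyperplanes with $i$ distinct marked points of the section is irreducible. The rank of the $i$ attached vectors is therefore constant outside a proper subvariety. This subvariety projects into a proper subvariety of the hyperplanes, since the projection is finite. So for generic $c$, any $i$ points of the section give the same rank $R_i$.

If $R_{i+1}=R_i$, then any $i$ of the vectors span all the others. If this does not happen for some $i<N$, then $R_N=N$. In both cases, the vectors attached to any $N$ points of the section span the vectors attached to all roots.

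\emph{Step 5: conclusion.}
Suppose that $\psi=\varphi_{\tilde c}$ vanishes at all critical points of a generic $\varphi_c$. By Steps 2 and 3, $P_{\tilde c}$ vanishes at roots lying over at least $N$ distinct points of the section. By Step 4, it vanishes at all $m_N-1$ complex roots of $P_c'$. It also vanishes at $\pm1$, which correspond to corners. Its degree is at most $m_N$, so $\tilde c=0$. By Step 1, $\varphi_c$ is selectable.

Finally, $N$ exceeds the number of divisors of $\Lambda_0$ by at most one, so $N=O(\Lambda_0^{1/5})$. The inequality $\Lambda_0\ge17N^4$ thus fails for only finitely many $\Lambda_0$, and for these $N$ is bounded.
\end{proof}

For example, if $\Lambda=5^n$, then $\Lambda_0=\Lambda$ and $n+1\le N\le n+2$. The theorem applies for every $n\ge8$.

\subsection{Arbitrary local patterns}

Linear theory predicts that a small pattern near onset approximately solves the Helmholtz equation. We now show that it obeys no further local constraint. The approximation by eigenfunctions below follows the inverse localization idea of \cite{EPT}.

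\begin{thm}\label{helm}
Let $0<a<s$ and $\det J>0$. Let $w$ be a real solution of $\Delta w+\mu_cw=0$ near a closed disc $\mathcal B\subset(0,\infty)^2$, and let $\eta>0$. For every sufficiently large $n$, the following holds on the square $\Omega=(0,\pi\sqrt{5^n/\mu_c})^2$. There are $g$ satisfying \eqref{gcond} and $\rho,\sigma_0>0$ such that, for small $\delta$ and $|d-d_c|\le\sigma_0\delta$, system \eqref{pde} with response $f_\delta$ has a stable steady state with
\[
\Big\|\frac{u-u_*}{\rho\delta}-w\Big\|_{C^1(\mathcal B)}<\eta .
\]
\end{thm}

\begin{proof}
Put $k=\sqrt{\mu_c}$. We first show that $w$ lies in the $C^1(\mathcal B)$-closure of the span of
\[
w_\theta=\cos(kx\cos\theta)\cos(ky\sin\theta),\qquad 0\le\theta\le\pi/2 .
\]
A functional annihilating all $w_\theta$ is a distribution $\mathcal T$ supported in $\mathcal B$. Let $\tilde{\mathcal T}$ be the sum of its four images under the reflections in the axes. The Fourier transform of $\tilde{\mathcal T}$ vanishes on the real circle of radius $k$. It therefore vanishes on the complexified circle, which is a smooth connected conic. By the division theorem \cite[Theorem 7.3.2]{Hor}, $\tilde{\mathcal T}=(\Delta+k^2)\mathcal S$ for a compactly supported distribution $\mathcal S$.

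Outside the four discs, $\mathcal S$ is analytic on a connected unbounded set, so it vanishes there. Hence $\mathcal T=(\Delta+k^2)\mathcal S_1$ with $\mathcal S_1$ supported in $\mathcal B$, and $\mathcal T(w)=0$. The Hahn--Banach theorem gives the assertion.

The Gaussian integers $(2+i)^j(2-i)^{n-j}$, $0\le j\le n$, have norm $5^n$ and arguments $(2j-n)\arctan\frac12$. Since $\arctan\frac12$ is an irrational multiple of $\pi$, these directions become dense as $n\to\infty$. Any finite combination of the $w_\theta$ is thus approximated in $C^1(\mathcal B)$ by an element of $\E$, for all large $n$. By Theorem \ref{generic}, we can take this element to be selectable. Theorem \ref{exist} completes the proof.
\end{proof}

\section{Structural Sensitivity: Holling type II and Ivlev responses}\label{compare}

We return to the parameter values for which hot spots were reported in \cite{GB}:
\[
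r=0.24,\qquad X_0=23,\qquad f_H(u)=\frac{1.3\,u}{1+u},\qquad f_I(u)=1.2367\,(1-e^{-bu}),\quad b=0.4101 .
\]
We parametrize the equilibria by $u_*$, which determines $k_3$. A \emph{Turing point} is an equilibrium with $0<a<s$ and $\det J>0$, taken with $d=d_c$. At such a point we put $k=\sqrt{\mu_c}$ and use the hexagonal cell
\[
\Omega=(0,2\pi/k)\times(0,2\pi/(\sqrt3k)).
\]
Then $\E$ consists exactly of the functions \eqref{AB}.

\begin{thm}\label{HI}
(a) For $f_H$, we have $Q<0$ at every Turing point. No sequence of stable steady states, with $(k_3,d)$ tending to the values at a Turing point, has amplitude tending to zero and normalized profile tending to $\pm\hex e$.

\noindent(b) For $f_I$, every $u_*\in[7,8]$ gives a Turing point. For each $\eta>0$ and each choice of sign, there are $u_*\in(7,8)$, $d\in(d_c,d_c+\eta)$, $\rho\in(0,\eta)$ and a stable steady state with
\[
\|(u-u_*)/\rho\mp\hex\|_\infty<\eta .
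\]
\end{thm}

\begin{proof}
Put $r_*=r(1-u_*/X_0)=f_*v_*/u_*$ and
\[
\varepsilon=\frac{u_*f_*'}{f_*},\quad \kappa=\frac{u_*|f_*''|}{2f_*'},\quad T=\frac{u_*}{X_0-u_*},\quad
\varrho=\frac{s}{f_*\varepsilon},\quad z=\frac{\alpha}{r_*},\quad w=\frac a{r_*}=1-\varepsilon-T .
\]
Then $t=z/\varepsilon$, $s/\beta=\varrho z<1$ and $\det J=r_*f_*\varepsilon(1-w\varrho)$. The double zero at $\mu_c$ means that $\beta=d_c\alpha$. This gives $w=z(2-\varrho z)$, and hence
\[
z=\frac{w}{1+\sqrt{1-w\varrho}} .
\]
Formula \eqref{Q} becomes
\begin{equation}\label{Qhat}
\hat Q:=\frac{u_*Q}{r_*}=\kappa(\varepsilon+z)-T-\varepsilon z-z^2(1-\varrho z).
\end{equation}

We use the parameter-dependent centre manifold theorem \cite[Chapter 2]{HI}, rescaling space when the cell varies. All small steady states lie on this manifold and are stable for \eqref{pde} if they are hyperbolic sinks on it. For $\psi$ as in \eqref{AB}, the coordinates of $\Pi\psi^2$ are $(B^2,AB)$. After a positive rescaling of time, the reduced system is
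\begin{equation}\label{amp}
\dot A=\lambda A+QB^2+O(3),\qquad \dot B=\lambda B+QAB+O(3).
\end{equation}
Here $\lambda=0$ at threshold, and $O(3)$ denotes terms of order at least three in $(A,B)$.

(a) Write $u=u_*$, so that $s>0$ means $u>10/3$. We have
\[
\kappa=1-\varepsilon=\frac u{1+u},\qquad w=\frac{u(22-2u)}{(1+u)(23-u)},\qquad
w\varrho=\frac{(22-2u)(3u-10)}{13(23-u)} .
\]
The function $w$ decreases on $[10/3,23)$, with $w(5)=5/9$ and $w(11)=0$. If $u\le5$, then $a\ge0.24\cdot\frac{18}{23}\cdot\frac59>\frac1{12}\ge s$. Every Turing point therefore has $5<u<11$, so that $\kappa>5/6$ and $0<w<5/9$.

The inequality $w\varrho<7/16$ is equivalent to $96u^2-1467u+5613>0$. It holds because the discriminant is $-3303$. Hence $z<4w/7$, and \eqref{Qhat} gives
\[
\hat Q=w-\kappa^2+z(2\kappa-1-w+z)<w-\kappa^2+\frac{4w}7\Big(2\kappa-1-\frac{3w}7\Big).
\]
In the stated range, the right side increases with $w$ and decreases with $\kappa$. At $(w,\kappa)=(5/9,5/6)$ it equals $-5/1764$. Thus $Q<0$.

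Along a sequence as in the statement, $A/B\to1$, so \eqref{amp} gives $\lambda=-QA(1+o(1))$. The Jacobian of \eqref{amp} is then
\[
QA\left[\begin{pmatrix}-1&2\\1&0\end{pmatrix}+o(1)\right].
\]
Its determinant is negative, so the steady states are eventually unstable.

(b) \emph{Sign change of $Q$.}
Here $\kappa=bu_*/2$, and $\varepsilon=bu_*/(e^{bu_*}-1)$ is decreasing. From $17.64<e^{7b}<17.66$ and $26.59<e^{8b}<26.61$ we obtain, on $[7,8]$,
\[
1.166<f_*<1.191,\qquad 0.128<\varepsilon<0.173,\qquad 0.29<w<0.44,\qquad \varrho<1.26,\qquad r_*<0.167 .
\]
Hence $0<a<0.074<s$ and $w\varrho<1$, so these are Turing points.

At $u_*=7$ we have $\varepsilon>0.172$, $\kappa>1.435$, $T=0.4375$ and $0.194<w/2<z<0.44$. Therefore
\[
\hat Q>1.435(0.172+z)-0.4375-0.173z-z^2>0.01 .
\]
At $u_*=8$ we have $\varepsilon<0.129$, $\kappa<1.641$, $T>0.5333$ and $w<0.339$, which gives $z<0.2$. Therefore
\[
\hat Q<1.641(0.129+z)-0.5333-0.128z<-0.01 .
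\]
So $Q>0$ to the left of its first zero in $(7,8)$, and $Q<0$ to the right of its last zero.

\emph{Cubic terms at a zero of $Q$.}
The following cancellation is the one found by Judd and Silber \cite{JS}. Put $\zeta=\nabla(\ell\cdot\mathbf n)(e)$. Since $\zeta\cdot e=2Q=0$ and $\ell\cdot\mathbf n(e)=0$, we have $\zeta=\zeta_2(-p,1)$ and $\mathbf n(e)=\mathrm n_2(t,1)$, where
\[
\zeta_2=-f_*'\Big(1+t-\frac{2ts}\beta\Big),\qquad
\mathrm n_2=-f_*'\Big(\frac{bv_*}2-p\Big(1-\frac s\beta\Big)\Big).
\]
The quadratic part of the centre manifold is $Z_2=-L^{-1}(\mathbf n(e)\psi^2)$. The cubic part of the reduced equation is
\[
C_1\Pi\psi^3+\Pi(\psi\,\zeta\cdot Z_2),\qquad C_1=-\tfrac16(1+t)\,bf_*'\,(bv_*-3p).
\]
For $\mu\ne\mu_c$, the adjugate of $M(\mu,d_c)$ maps $(t,1)$ to $-(\mu-\mu_c)(d_ct,1)$. This vector is orthogonal to $\zeta$, because $d_ctp=1$. So the non-critical modes do not contribute to $\zeta\cdot Z_2$. On the critical modes, $Z_2$ equals $(0,\mathrm n_2/\beta)\Pi\psi^2$ modulo $e$. Hence
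\[
\zeta\cdot Z_2=C_2\Pi\psi^2,\qquad C_2=\zeta_2\mathrm n_2/\beta .
\]

The coordinates of $\Pi\psi^3$ are $(\frac34A^3+3AB^2,\ \frac94B^3+\frac32A^2B)$. Those of $\Pi(\psi\Pi\psi^2)$ are $(AB^2,\ \frac12B(A^2+B^2))$. Put $g_1=-\frac34C_1$ and $g_2=-\frac12(3C_1+C_2)$. The cubic terms of \eqref{amp} are then
\[
-g_1A^3-2g_2AB^2\qquad\text{and}\qquad-(g_1+g_2)B^3-g_2A^2B .
\]
We have $p/(bv_*)=z/(bu_*)<0.16$. Consequently $g_1>0$ and $|C_2|\le\frac12(1+t)bf_*'p$. It follows that
\[
g_1+2g_2=-\tfrac{15}4C_1-C_2\ge\tfrac18(1+t)\,bf_*'\,(5bv_*-19p)>0 .
\]

\emph{Stable hexagons.}
Let $u_*$ approach the first zero of $Q$ from the left, or the last zero from the right, with $d=d_c$. Divide $(A,B)$ by $Q$, and multiply time by $Q^2$. On bounded sets, \eqref{amp} converges in $C^1$ to
\[
\dot A=B^2-g_1A^3-2g_2AB^2,\qquad \dot B=AB-(g_1+g_2)B^3-g_2A^2B .
\]
This system has the equilibrium $A=B=A_0:=1/(g_1+2g_2)$. Its eigenvalues are $-(g_1+2g_2)A_0^2$ and $-(4g_1+2g_2)A_0^2$, and both are negative. The equilibrium therefore persists and gives a stable steady state
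\[
u=u_*+QA_0\hex+o(Q).
\]
It consists of hot spots if $Q>0$ and of cold spots if $Q<0$. It also persists for $d$ slightly above $d_c$.
\end{proof}

Formula \eqref{Qhat} also explains the direction of the effect. Suppose that an Ivlev curve and a Holling curve have the same value and slope at $u_*$. They share the Turing threshold, but
\[
\kappa_I-\kappa_H=\frac{bu_*}2\coth\frac{bu_*}2-1>0 .
\]
So $Q$ is always larger for the Ivlev curve.

\section{Discussion}\label{disc}

The simulations in \cite{GB} compare two responses, which have different Turing thresholds. Theorems \ref{exist}--\ref{generic} show that sensitivity occurs around every admissible response at a threshold satisfying (T), even when all equilibria and thresholds coincide. On squares of high multiplicity, almost any finite list of critical profiles can be made stable at once. Alternatively, all patterns of that amplitude can be removed. At distance $\delta$ from the threshold, either change costs $O(\delta^2)$ in the response, and this order cannot be lowered for generic patterns of amplitude $\delta$. Close to onset, feeding data of finite accuracy therefore constrain the wavelength of a pattern but not its local geometry.

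These results do not conflict with the rigidity found in \cite{JS}, where the kinetics are fixed and the amplitude tends to zero. Our responses vary on the same scale as the pattern, so all their Taylor coefficients act together. They are close to $f$ in $C^1$, but in general not in $C^2$.

The stability proved here is local, and the patterns have small amplitude. In particular, Theorem \ref{HI} establishes the contrast between the two responses at onset. It does not exclude large-amplitude hot spots for the Holling response at the diffusion ratio $d=45$ used in \cite{GB}. Theorem \ref{generic} also leaves out eigenvalues of low multiplicity, for which we have only the simple case and Theorem \ref{classical}. We do not know whether every nonzero Neumann eigenfunction of every rectangle is selectable.

\end{document}
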